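\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A short proof of exponential decay for nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that finite energy solutions of nonlinear Schr\"odinger systems decay exponentially, whatever the signs of the components and of the couplings. One convolution estimate yields boundedness and decay at the same time, with no regularity bootstrap. The componentwise rates stated by Angeles, Clapp and Salda\~na turn out to be false for some attractive sublinear couplings. We prove their theorem for exactly those parameters for which it is true, and obtain corrected rates for all the others.
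\end{abstract}

\section{Introduction}

We study the behavior at infinity of the weak solutions to
\begin{equation}\label{system}
\begin{cases}
-\Delta u_i+V_i(x)u_i=\displaystyle\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1(\rn),\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Here $N\geq1$, the $\beta_{ij}$ are arbitrary real numbers, and $p>1$ satisfies $(N-2)p<N$. Such systems model mixtures of Bose--Einstein condensates, in which $\beta_{ij}>0$ stands for attraction and $\beta_{ij}<0$ for repulsion. Our hypotheses on the potentials are that, for each $i$,
\begin{itemize}
\item[$(V_1)$] $V_i\in L^\infty(\rn)$,
\item[$(V_2)$] $\sigma_i:=\operatorname{ess\,inf}_{|x|\geq\rho}V_i(x)>0$, for some fixed $\rho\geq0$.
\end{itemize}

For H\"older continuous potentials, the main theorem of Angeles, Clapp and Salda\~na \cite[Theorem 1.1]{ACS} states that every solution satisfies
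\begin{equation}\label{decay}
|u_i(x)|\leq C\e^{-\mu_i|x|}\qquad\text{for all }x\in\rn,\ i=1,\ldots,\ell,
\end{equation}
for any choice of $\mu_i\in(0,\sqrt{\sigma_i})$, and that one may take $\mu_i=1$ if all $V_i\equiv1$.

\emph{In this generality the first assertion is false.} Take $N=1$, $\ell=2$, $p=\frac32$ and all $\beta_{ij}=1$, and write $s(x):=1/\cosh x$. Since $s''=s-2s^3$ and $(s^3)''=9s^3-12s^5$, system \eqref{system} is solved by
\[
u_1=s,\quad u_2=s^3,\qquad\text{with}\qquad V_1=1+s-2s^2+s^4,\quad V_2=10-12s^2+s^3.
\]
For large $\rho$ we have $\sigma_1>0$ and $\sigma_2>9$, and yet $u_2(x)\sim8\e^{-3|x|}$. The slow component $u_1$ feeds $u_2$ through the term $u_1^{3/2}u_2^{1/2}$. Some relation between the rates is therefore needed, and we prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Under $(V_1)$ and $(V_2)$, let $(u_1,\ldots,u_\ell)$ solve \eqref{system}. Then \eqref{decay} holds, with some $C>0$, for any numbers $\mu_i\in(0,\sqrt{\sigma_i})$ such that
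\begin{equation}\label{rates}
(2-p)\mu_i\leq p\,\mu_j\qquad\text{whenever }\beta_{ij}>0.
\end{equation}
If $(2-p)\sqrt{\sigma_i}<p\sqrt{\sigma_j}$ whenever $\beta_{ij}>0$, then \eqref{decay} also holds with $\mu_i=\sqrt{\sigma_i}$. In particular, it holds with $\mu_i=1$ if all $V_i\equiv1$.
\end{theorem}

Condition \eqref{rates} is automatic if $p\geq2$, if the system is competitive, or if the $\mu_i$ are equal. Our second result shows that nothing is lost by imposing it: Theorem \ref{thm:main} gives the statement of \cite{ACS} for all the parameters for which that statement is true.

\begin{theorem}\label{thm:sharp}
Fix $N$, $p$, $(\beta_{ij})$ and $\sigma_1,\ldots,\sigma_\ell>0$, and consider the condition
\begin{equation}\label{S}
(2-p)\sqrt{\sigma_i}\leq p\sqrt{\sigma_j}\qquad\text{whenever }\beta_{ij}>0.
\end{equation}
\begin{itemize}
\item[$(a)$] If \eqref{S} holds, then, for all potentials satisfying $(V_1)$ and $(V_2)$ with these $\sigma_i$, every solution of \eqref{system} satisfies \eqref{decay} for every choice of $\mu_i\in(0,\sqrt{\sigma_i})$.
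\item[$(b)$] If \eqref{S} fails, then there are bounded Lipschitz potentials satisfying $(V_2)$ with these $\sigma_i$, and a solution of \eqref{system}, for which \eqref{decay} fails for some choice of $\mu_i\in(0,\sqrt{\sigma_i})$.
\end{itemize}
\end{theorem}

The energy bounds in \cite{ACS} rely only on the case $V_i\equiv1$, so they are not affected by $(b)$. The slowing down of one component by another is not a new phenomenon. For nonnegative solutions of cooperative systems of two equations, Ikoma and Miyamoto \cite[Lemma 3.1]{IM} found the slower rate and proved upper and lower bounds; see also Deng, He and Zhong \cite[Section 5]{DHZ}.

The argument in \cite{ACS} begins with a recursion for the energy outside balls, which requires uniform extension operators. It continues with an $L^s$ bootstrap, Schauder estimates and local $W^{2,s}$ estimates, improves the rate by repeated use of the maximum principle, and quotes a theorem of Ackermann and Dancer \cite{AD} for the rate $1$. We use none of these steps. Since $u_i\in L^{2p}$, the natural potential $(\sum_i|u_i|)^{2p-2}$ lies in the dual of $L^p$, while subcriticality says precisely that the Green function lies in $L^p$. This is enough to pass directly from $L^{2p}$ to a pointwise bound with the desired rate (Lemma \ref{lem:linear}). We then apply that lemma once for each component, from the slowest to the fastest.

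The ingredients are classical. Signs are removed by Kato's inequality \cite{K}. Deriving decay from the integral equation goes back to Slaggie and Wichmann \cite{SW}; see also \cite{H}. Splitting off a small part of the potential is the device of Brezis and Kato \cite{BK}, and using one operator as a contraction in two norms is the idea of the regularity lifting method of Chen and Li \cite{CL}. What we add is to split along the set where the solution exceeds the desired bound, and to order the induction so that the sublinear terms become known sources.

Theorem \ref{thm:main} is proved in Section \ref{sec:decay}. Section \ref{sec:sharp} contains the proof of Theorem \ref{thm:sharp} and some examples. The appendix proves the form of Kato's inequality that we need.

\section{Exponential decay}\label{sec:decay}

We denote the norm of $L^t=L^t(\rn)$ by $|\cdot|_t$ and the exponent conjugate to $t$ by $t'$. We set $B_\rho:=\{|x|<\rho\}$ and $\psi_\mu(x):=\e^{-\mu|x|}$. Inequalities between functions are meant almost everywhere, and the constant $C$ may change from line to line.

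For $\sigma>0$, let $G_\sigma$ be the convolution kernel of $(-\Delta+\sigma)^{-1}$ in $\rn$. We use these standard facts \cite[Chapter II]{AS}: $G_\sigma$ is positive and radial, $G_\sigma(x)\leq C\e^{-\sqrt\sigma|x|}$ for $|x|\geq1$, and $G_\sigma$ is continuous away from the origin, where it is $O(|x|^{2-N})$ if $N\geq3$, $O(|\log|x||)$ if $N=2$, and $O(1)$ if $N=1$. As $(N-2)p<N$, the kernel $K_{\sigma,\mu}:=G_\sigma/\psi_\mu$ satisfies
\begin{equation}\label{kernel}
K_{\sigma,\mu}\in L^1\cap L^p\quad\text{if }0<\mu<\sqrt\sigma,\qquad\qquad K_{\sigma,\sqrt\sigma}\in L^1+L^\infty.
\end{equation}
The triangle inequality gives $\psi_\mu(y)\leq\psi_\mu(x)/\psi_\mu(x-y)$, and so
\begin{equation}\label{weight}
G_\sigma*(h\psi_\mu)\leq(K_{\sigma,\mu}*h)\,\psi_\mu\qquad\text{for every measurable }h\geq0.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $0<\mu<\sqrt\sigma$ and $A\geq0$. If $0\leq W\in L^{p'}$ and $0\leq w\in L^{2p}$ satisfy
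\[
w\leq G_\sigma*(Ww+A\psi_\mu),
\]
then $w\leq C\psi_\mu$ for some $C>0$.
\end{lemma}

\begin{proof}
Write $\psi:=\psi_\mu$ and $K:=K_{\sigma,\mu}$. By dominated convergence, we may fix $M$ so large that
\[
h:=W\one_{\{w>M\psi\}}\qquad\text{satisfies}\qquad|K|_p\,|h|_{p'}\leq\tfrac12.
\]
Set $Tz:=G_\sigma*(hz)$. By \eqref{weight} and H\"older's inequality, $T\psi\leq\frac12\psi$. By Young's convolution inequality, H\"older's inequality and $G_\sigma\leq K$,
\[
|Tz|_{2p}\leq|G_\sigma|_p\,|hz|_{(2p)'}\leq|K|_p\,|h|_{p'}\,|z|_{2p}\leq\tfrac12|z|_{2p}\qquad\text{for all }z\in L^{2p}.
\]
Since $Ww\leq hw+MW\psi$, the hypothesis and \eqref{weight} give
\[
w\leq Tw+D\psi,\qquad\text{where }D:=M|K|_p|W|_{p'}+A|K|_1.
\]
Now let $z:=(w-2D\psi)^+\in L^{2p}$. As $w\leq z+2D\psi$, we get
\[
w\leq Tz+2D\,T\psi+D\psi\leq Tz+2D\psi.
\]
Hence $0\leq z\leq Tz$ and $|z|_{2p}\leq\frac12|z|_{2p}$. So $z=0$, that is, $w\leq2D\psi$.
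\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Kato's inequality (Lemma \ref{lem:kato}), for every $\sigma>0$ and every $i$,
\begin{equation}\label{kato}
|u_i|\leq G_\sigma*\Big((\sigma-V_i)|u_i|+\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-1}\Big).
\end{equation}
Set $U:=\sum_i|u_i|$, which lies in $L^{2p}$ by the Sobolev embedding, and $b:=\sum_{i,j}|\beta_{ij}|$. Label the components so that $\mu_1\leq\cdots\leq\mu_\ell$. We fix $k$, assume that $|u_j|\leq C\psi_{\mu_j}$ for all $j<k$ (an empty assumption if $k=1$), and prove that
\[
w:=|u_k|+\cdots+|u_\ell|\leq C\psi_{\mu_k}.
\]

Since $\mu_k^2\leq\mu_i^2<\sigma_i$ for $i\geq k$, there are $\sigma>\mu_k^2$ and $\eps>0$ with $\sigma+b\eps\leq\min_{i\geq k}\sigma_i$. We claim that
\begin{equation}\label{coupling}
|u_j|^p|u_i|^{p-1}\leq U^{2p-2}w+\eps|u_i|+C\psi_{\mu_k}\qquad\text{if }i\geq k\text{ and }\beta_{ij}>0.
\end{equation}
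If $j\geq k$ or $p\geq2$, the left-hand side is at most $U^{2p-2}w$, because we can factor out $|u_j|\leq w$ or $|u_i|\leq w$, respectively. If $j<k$ and $p<2$, Young's inequality with exponents $\frac1{p-1}$ and $\frac1{2-p}$ bounds it by $\eps|u_i|+C|u_j|^{p/(2-p)}$. The last term is at most $C\psi_{\mu_k}$, since $|u_j|\leq C\psi_{\mu_j}$ and $\frac p{2-p}\mu_j\geq\mu_i\geq\mu_k$ by \eqref{rates}. This proves \eqref{coupling}.

In \eqref{kato} we drop the terms with $\beta_{ij}\leq0$, insert \eqref{coupling}, and add over $i\geq k$. As $\sigma+b\eps-V_i\leq C\one_{B_\rho}$ for these $i$, we obtain
\[
w\leq G_\sigma*(Ww+C\psi_{\mu_k}),\qquad\text{where }W:=C\big(\one_{B_\rho}+U^{2p-2}\big).
\]
Here $W\in L^{p'}$, because $(2p-2)p'=2p$. Lemma \ref{lem:linear} gives $w\leq C\psi_{\mu_k}$. By induction on $k$, \eqref{decay} holds almost everywhere. In particular, $g_i:=-\Delta u_i+u_i$ is bounded. So $u_i=G_1*g_i$ is continuous, and \eqref{decay} holds everywhere.

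Finally, assume that $p\sqrt{\sigma_j}+(p-1)\sqrt{\sigma_i}>\sqrt{\sigma_i}$ whenever $\beta_{ij}>0$, which is the hypothesis of the second assertion. The first assertion applies to the rates $t\sqrt{\sigma_1},\ldots,t\sqrt{\sigma_\ell}$ for every $t\in(0,1)$. Taking $t$ close to $1$, we find $\delta>0$ such that $|u_j|^p|u_i|^{p-1}\leq C\psi_\delta\psi_{\sqrt{\sigma_i}}$ whenever $\beta_{ij}>0$. The same upper bound holds for $(\sigma_i-V_i)|u_i|$, which is bounded, and nonpositive outside $B_\rho$. Thus \eqref{kato} with $\sigma=\sigma_i$ and \eqref{weight} yield
\[
|u_i|\leq C\,\big(K_{\sigma_i,\sqrt{\sigma_i}}*\psi_\delta\big)\,\psi_{\sqrt{\sigma_i}}.
\]
The convolution is bounded by \eqref{kernel}, since $\psi_\delta\in L^1\cap L^\infty$.
\end{proof}

\section{The range of validity of the rates}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
$(a)$ Choose $t\in(0,1)$ with $\mu_i\leq t\sqrt{\sigma_i}$ for all $i$. By \eqref{S}, the rates $t\sqrt{\sigma_i}$ satisfy \eqref{rates}, so Theorem \ref{thm:main} applies to them.

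$(b)$ If \eqref{S} fails for a pair $(i,j)$, then $p<2$ and $i\neq j$. After relabeling, $\beta_{21}>0$ and $\sigma_2>\kappa^2\sigma_1$, where $\kappa:=\frac p{2-p}>1$. Define $c>0$ by $\kappa^2\sigma_1+\beta_{21}c^{p-2}=\sigma_2$. Let $v$ be a smooth positive function with $v(x)=|x|^{-N}\e^{-\sqrt{\sigma_1}|x|}$ for $|x|\geq1$, and set
\begin{align*}
u_1&:=v,&V_1&:=\frac{\Delta v}{v}+\beta_{11}v^{2p-2}+\beta_{12}c^pv^{\kappa p+p-2},\\
u_2&:=cv^\kappa,&V_2&:=\frac{\Delta(v^\kappa)}{v^\kappa}+\beta_{22}(cv^\kappa)^{2p-2}+\beta_{21}c^{p-2},
\end{align*}
together with $u_m:=0$ and $V_m:=\sigma_m$ for $m\geq3$. Since $u_1^pu_2^{p-2}=c^{p-2}$, these functions solve \eqref{system}. For $t\geq1$ and $|x|>1$,
\[
\frac{\Delta(v^t)}{v^t}=t^2\sigma_1+\frac{t\sqrt{\sigma_1}\,(2tN-N+1)}{|x|}+\frac{tN(tN-N+2)}{|x|^2},
\]
and the coefficient of $1/|x|$ is positive. The remaining powers of $v$ in $V_1$ and $V_2$ have positive exponents, so they decay exponentially, as do their gradients. Hence $V_1$ and $V_2$ are bounded and Lipschitz, and they tend to $\sigma_1$ and $\sigma_2$ from above as $|x|\to\infty$. Thus $(V_2)$ holds with the prescribed $\sigma_i$ if $\rho$ is large. But $u_2(x)=c|x|^{-\kappa N}\e^{-\kappa\sqrt{\sigma_1}|x|}$ for $|x|\geq1$, so \eqref{decay} fails for every $\mu_2\in(\kappa\sqrt{\sigma_1},\sqrt{\sigma_2})$.
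\end{proof}

We end by spelling out the rates in the main cases.

\begin{examples}
Assume $(V_1)$ and $(V_2)$.
\begin{itemize}
\item[$(a)$] If $p\geq2$, or $\beta_{ij}\leq0$ for all $i\neq j$, or $\sigma_1=\cdots=\sigma_\ell$, then the inequalities in \eqref{S} are strict. Every solution then satisfies $|u_i(x)|\leq C\e^{-\sqrt{\sigma_i}|x|}$.
\item[$(b)$] Let $p<2$ and $\gamma_i:=\min\big\{\sqrt{\sigma_i},\,\frac p{2-p}\min_m\sqrt{\sigma_m}\big\}$. For any matrix $(\beta_{ij})$ and any $t\in(0,1)$, the rates $t\gamma_i$ satisfy \eqref{rates}. So \eqref{decay} always holds for $\mu_i\in(0,\gamma_i)$. If $\ell=2$ and \eqref{S} fails, the solution constructed above shows that neither $\gamma_1$ nor $\gamma_2$ can be increased.
\end{itemize}
\end{examples}

\appendix

\section{Kato's inequality}

The following lemma is an integrated form of the inequality in \cite{K}, with the usual proof.

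\begin{lemma}\label{lem:kato}
Under $(V_1)$, every solution of \eqref{system} satisfies \eqref{kato} for all $\sigma>0$ and all $i$.
\end{lemma}

\begin{proof}
Let $F\in L^2+L^{(2p)'}$ be the function in parentheses in \eqref{kato}. Given $0\leq\phi\in C_c^\infty(\rn)$, the function $\varphi:=G_\sigma*\phi$ is a nonnegative Schwartz function with $-\Delta\varphi+\sigma\varphi=\phi$. Set $\theta_\eps(t):=t/\sqrt{t^2+\eps}$ and test the $i$-th equation with $\theta_\eps(u_i)\varphi\in H^1(\rn)$. We discard the nonnegative term $\int\theta_\eps'(u_i)|\nabla u_i|^2\varphi$ and let $\eps\to0$. Since $\operatorname{sgn}(u_i)\nabla u_i=\nabla|u_i|$, dominated convergence and Fubini's theorem give
\[
\int_{\rn}|u_i|\,\phi=\int_{\rn}\big(\nabla|u_i|\cdot\nabla\varphi+\sigma|u_i|\varphi\big)\leq\int_{\rn}F\varphi=\int_{\rn}(G_\sigma*F)\,\phi.
\]
As $\phi\geq0$ is arbitrary, \eqref{kato} follows.
\end{proof}

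\end{document}
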